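# A short proof of the sum-capacity theorem for interference channels with destination cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prabhakaran and Viswanath determined the sum capacity of the two-user interference channel with in-band destination cooperation, exactly in the linear deterministic model and within 43 bits in the Gaussian model. We prove both results by one short argument. Each destination quantizes what it hears and transmits a random affine hash of its past. The sources use ordinary two-layer superposition coding. The cooperative gains in all regimes follow from a single collision estimate. The proof covers all channel gains and gives a gap of 40 bits.

## 1. The theorem

Throughout, $k\in\{1,2\}$ and $j=3-k$. Source $k$ sends $X_k$, a function of its message $M_k$. The messages are independent and uniform. Destination $k$ wants $M_k$. It receives

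$$Y_k[t]=a_kX_k[t]+b_jX_j[t]+cW_j[t]+N_k[t]\tag{1}$$

and transmits $W_k[t]$, a function of $Y_k[1],\dots,Y_k[t-1]$. Let $\mathcal C$ be the sum capacity. In the notation of [1], $(a_1,a_2,b_1,b_2,c)=(g_{1,3},g_{2,4},g_{1,4},g_{2,3},g_C)$.

**Gaussian model.** Signals and gains are complex, the noises are independent $\mathcal{CN}(0,1)$, and each node has average power at most 1. Put $d=a_1a_2-b_1b_2$ and

$$w_k=\begin{cases}\log\big(1+(|b_j|+|c|+|a_kc/b_k|)^2+|a_k/b_k|^2\big)&\text{if }|b_k|>\max(1,|c|),\\ \log\big(1+(|b_j|+|c|+|a_k|)^2\big)&\text{otherwise.}\end{cases}$$

Define

$$\begin{aligned}
u_1&=w_1+w_2,\\
u_{k+1}&=\log\big(1+(|a_k|+|b_j|+|c|)^2\big)+\log\Big(1+\frac{|a_j|^2}{\max(1,|b_j|^2)}\Big)\qquad(k=1,2),\\
u_4&=\textstyle\sum_k\log\big(1+(|a_k|+|c|)^2\big),\\
u_5&=\log\big(1+2(|a_1|^2+|a_2|^2+|b_1|^2+|b_2|^2)+4|d|^2\big).
\end{aligned}$$

**Linear deterministic model** [2]. Let $\alpha_k,\beta_k,\gamma$ be nonnegative integers with maximum $n$. Signals lie in $\mathbb F^n$ for a finite field $\mathbb F$, and there is no noise. The gains $a_k,b_k,c$ are downward shifts by $n-\alpha_k$, $n-\beta_k$, $n-\gamma$ places. Rates are measured in field symbols. Put $p_k=(\alpha_k-\beta_k)^+$ and

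$$\begin{aligned}
v_1&=\textstyle\sum_k\max(\alpha_k-\beta_k+\gamma,\ \beta_j,\ \gamma),\\
v_{k+1}&=\max(\alpha_k,\beta_j,\gamma)+p_j\qquad(k=1,2),\\
v_4&=\max(\alpha_1,\gamma)+\max(\alpha_2,\gamma).
\end{aligned}$$

Let $v_5=\max(\alpha_1+\alpha_2,\beta_1+\beta_2)$ if these two sums differ, and $v_5=\max(\alpha_1,\alpha_2,\beta_1,\beta_2)$ otherwise.

**Theorem.** *In the deterministic model, $\mathcal C=\min_i v_i$. In the Gaussian model,*
$$\min_i u_i-40\le\mathcal C\le\min_i u_i .$$

### Previous work

With 43 in place of 40, these are Theorems 1 and 2 of Prabhakaran and Viswanath [1]. I know of no other proof of their lower bounds. Wang and Tse [3] approximate the capacity region when the destinations cooperate over separate noiseless links, which is a different model. Tuninetti [4] generalizes the upper bounds $u_2,u_3$.

The achievability proof in [1] uses different constructions in different regimes:

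- For weak cooperation it uses four codebooks per source, anticausal precoding, forwarding of partially decoded observations, and two decoding phases. Asymmetric gains need a separate variant, and the remaining cases use the capacity results for the noncooperative channel [5].
- For strong cooperation it uses compress-and-forward with binning and backward decoding. This gives 28 rate inequalities, to which Fourier–Motzkin elimination is applied.

The rates are evaluated once for each model.

### What is new

The contribution is the achievability proof in Section 3. It uses one scheme, with two parameter settings, and treats both models at once. The destinations decode nothing while they relay. There is no precoding filter, backward decoding or Fourier–Motzkin elimination. The only coding result assumed is the textbook random-coding bound for single-user and multiple-access channels [6].

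The main observation is that an affine hash turns the cooperative channel into an ordinary interference channel of nearly the injective type of El Gamal and Costa [7]. The interference neutralization that [1] builds by hand is then performed by the superposition code itself.

Several ingredients are borrowed:

- Superposition coding for interference channels is due to Han and Kobayashi [8]. Taking a copy of the interference as the common layer follows [7, 9].
- Random relay maps and their collision analysis come from [2]. Linear maps of quantized observations appear in [10, 11].
- Charging rounding errors as bounded entropy follows [12].
- The threshold between the two settings and the quantizer resolution in the strong setting are those of [1].

The converse in Section 4 condenses the arguments of [1, 4] and is included for completeness.

## 2. One language for both models

In each model we use a field $K$, a discrete subring $\Lambda$, a cell $B$, and a translation-invariant measure in which $B$ has measure 1.

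| | Gaussian | Deterministic |
|---|---|---|
| $K$ | $\mathbb C$ | series $\sum_{i\le m}x_iz^i$ over $\mathbb F$ |
| $\Lambda$ | $\mathbb Z[\mathrm i]$ | $\mathbb F[z]$ |
| $B$ | the square $[-\frac12,\frac12)^2$ | series of negative degree |
| base $q$ of logarithms | $2$ | size of $\mathbb F$ |
| $\lvert x\rvert^2$ | as usual | $q^{\deg x}$ |
| constant $\kappa$ | $1$ | $0$ |

Every $x\in K$ is uniquely $\lfloor x\rceil+\{x\}$ with $\lfloor x\rceil\in\Lambda$ and $\{x\}\in B$. Multiplication by $g$ scales measure by $|g|^2$. A linear map of $K^2$ scales measure by $|\det|^2$.

The deterministic model is (1) over $K$, with gains $z^{\alpha_k},z^{\beta_k},z^\gamma$, inputs in $B$, and noise uniform on $B$. To see this, identify the input $(x_1,\dots,x_n)$ with $\sum x_iz^{-i}$. The coefficients of $\lfloor Y_k\rceil$ are then the original output. They do not depend on input digits beyond the $n$th, and $\{Y_k\}$ is independent noise, which our scheme ignores.

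In both models we now have, by definition in the Gaussian case,
$$\alpha_k=\log^+|a_k|^2,\qquad\beta_k=\log^+|b_k|^2,\qquad\gamma=\log^+|c|^2,$$
where $\log^+=\max(0,\log)$. Define $d,p_k,v_1,\dots,v_4$ as above, and put
$$\rho=\max(\alpha_1,\alpha_2,\beta_1,\beta_2,\log^+|d|^2),\qquad v_5=\min\big(\rho,\ \max(\alpha_1+\alpha_2,\beta_1+\beta_2)\big).$$
In the deterministic model this $v_5$ equals $\rho$ and agrees with Section 1. We shall prove

$$\mathcal C\ge v-31\kappa,\qquad\text{where }v=\min(v_1,\ v_4,\ v_2-4\kappa,\ v_3-4\kappa,\ v_5-4\kappa).\tag{2}$$

For $\kappa=0$ this is the required lower bound. In the Gaussian model, bounding the terms inside each logarithm one by one gives
$$2^{u_i-v_i}\le 11^2,\ 20,\ 20,\ 10^2,\ 25\qquad\text{for }i=1,\dots,5\text{ respectively}.$$
Here we use $\beta_k\le\gamma$ in the second case of $w_k$, and $|d|^2\le4\max(|a_1a_2|^2,|b_1b_2|^2)$ for $u_5$. Thus $u_i\le v_i+7$ for $i=1,4$, and $u_i\le v_i+5$ otherwise. Hence $\min_i u_i\le v+9$, and (2) gives the gap of 40 bits.

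## 3. Achievability

In the Gaussian model, divide all signals by $\sqrt2$ throughout this section. The noise variance and the power limit become $1/2$, so every point of $B$ is an admissible input.

### 3.1 The scheme

Work in blocks of length $T$. Let $\theta=(\theta_{k,t,s})$ be independent uniform elements of $B$, known to all nodes. For a sequence $G$ in $\Lambda$, define
$$f_{k,t}(G)=\Big\{\theta_{k,t,0}+\sum_{s=1}^{t-1}\theta_{k,t,s}G[s]\Big\}\in B .$$
This value is uniform on $B$, and the hash has two further properties.

**(H1)** Modulo $\Lambda$, the difference $f_{k,t}(G)-f_{k,t}(G')$ is determined by $\theta$ and the values of $G-G'$ before time $t$.

**(H2)** If fixed sequences $G,G'$ differ before time $t$, then $f_{k,t}(G)$ and $f_{k,t}(G')$ are independent.

Property (H1) is immediate. For (H2), multiplication by a nonzero element of $\Lambda$ maps the compact group $K/\Lambda$ onto itself, so it preserves the uniform distribution. The difference in (H1) is therefore uniform modulo $\Lambda$. The offset $\theta_{k,t,0}$ makes $f_{k,t}(G)$ independent of that difference.

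Destination $k$ computes
$$Q_k[t]=\lfloor Y_k[t]/\Delta_k\rceil,\qquad V_k[t]=f_{k,t}(Q_k),$$
and sends $W_k=(c'/c)V_k$, or $0$ if $c=0$. For decoding it keeps $O_k=(\lfloor Y_k\rceil,Q_k)$. The channel becomes
$$Y_k=a_kX_k+b_jX_j+c'V_j+N_k .$$

To generate the source codebooks, take the $X_k[t]$ independent and uniform on $B$. The common layer of source $k$ is
$$U_k[t]=\lfloor b_kX_k[t]+c'\hat V_k[t]\rceil .$$
The parameters are as follows.

| | Weak setting: $\gamma\le\min(\alpha_1,\alpha_2)$ | Strong setting: otherwise |
|---|---|---|
| $c'$ | whichever of $c,b_1,b_2$ has least modulus | $c$ |
| $\Delta_k$ | $1$ | $2^{p_k/2}$ (Gaussian), $z^{p_k}$ (deterministic) |
| $\hat V_k[t]$ | $f_{k,t}(\lfloor a_kX_k\rceil)$ | $0$ |

In both settings $U_k$ is a function of $X_k$ and $\theta$. In the weak setting it is source $k$'s prediction of the interference it causes, both directly and through its own destination. Since $|c'|\le|c|$, all nodes meet the power constraint at every instant.

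A symbol without a time index now denotes the whole block. **All entropies in this section are conditioned on $\theta$.**

### 3.2 Superposition coding

For $S\subseteq\{1,2\}$ write $U_S=(U_k)_{k\in S}$.

**Lemma 1.**
$$T\mathcal C\ge\min_S\big[H(O_1|U_S)+H(O_2|U_{S^c})\big]-\sum_kH(O_k|X_k,U_j).$$

*Proof.* Repeat the block many times with independent copies of $\theta$. This gives a memoryless interference channel from $(X_1,X_2)$ to $(O_1,O_2)$. Source $k$ uses a random superposition code, with cloud centres drawn according to $U_k$ at rate $r_k$ and satellites drawn according to $X_k$ given $U_k$.

Each destination first decodes both cloud centres. By the multiple-access bound this succeeds, up to an arbitrarily small loss of rate, if for $k=1,2$
$$r_1\le I(U_1;O_k|U_2),\qquad r_2\le I(U_2;O_k|U_1),\qquad r_1+r_2\le I(U_1,U_2;O_k).$$
Since $U_1$ and $U_2$ are independent given $\theta$, the first two bounds for the same $k$ add up to at least the third. The largest feasible $r_1+r_2$ is therefore
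$$\min_S\big[I(U_{S^c};O_1|U_S)+I(U_S;O_2|U_{S^c})\big].$$

Destination $k$ then decodes its own satellite at rate
$$I(X_k;O_k|U_1,U_2)=H(O_k|U_1,U_2)-H(O_k|X_k,U_j).$$
Adding the rates gives the formula. Finally, fix a realization of the codebooks and of all copies of $\theta$ with small error probability. The resulting code is deterministic. ∎

### 3.3 The common layer nearly determines the interference

**Lemma 2.** $H(U_k)\le T(\beta_k+4\kappa)$ and $H(O_k|X_k,U_j)\le11.5\,\kappa T$.

*Proof.* In the Gaussian model, if $m$ is a function of $\Omega$ and $\mathbb E|\varepsilon|^2\le s^2$, then
$$H(\lfloor m+\varepsilon\rceil\mid\Omega)\le\log\Big(\pi e\big[(s+1/\sqrt2)^2+1/6\big]\Big).\tag{3}$$
Indeed, adding an independent uniform point of $B$, which has variance $1/6$, turns this entropy into a differential entropy. Subtracting $m$ and applying the Gaussian maximum-entropy bound gives (3).

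The variable $b_kX_k[t]+c'\hat V_k[t]$ has second moment at most $2^{\beta_k}/3$, so (3) gives $H(U_k[t])\le\beta_k+4$. In the deterministic model this variable has degree less than $\beta_k$. The first claim follows.

For the second claim take $k=2$. Call a variable *nearly known* if it has the form $m+\lambda\xi+\lambda'N$, where

- $m$ is determined by the conditioning, and $\lambda,\lambda'$ are constants of modulus at most 1;
- $\xi\in B$, and $N$ is a noise sample independent of $\xi$.

The rounding of a nearly known variable has conditional entropy at most $4.75\kappa$. In the Gaussian model this is (3) with $s=1$. In the deterministic model the rounding equals $\lfloor m\rceil$.

Put $E=Q_1-\lfloor a_1X_1\rceil$ in the weak setting and $E=Q_1$ in the strong setting. Let $\Omega_t$ consist of $\theta,X_2,U_1$ and the values of $E,O_2$ before time $t$. By the chain rule,
$$H(O_2|X_2,U_1)\le\sum_t\big(H(E[t]\mid\Omega_t)+H(O_2[t]\mid\Omega_t)\big).$$
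Note that $\Omega_t$ determines $V_2[t]$. We now fix $t$ and omit it.

*The first term is at most $4.75\kappa$.* In the weak setting, $E$ is the rounding of the nearly known variable
$$(b_2X_2+c'V_2)+\{a_1X_1\}+N_1 .$$
In the strong setting it is the rounding of
$$(b_2X_2+cV_2)/\Delta_1+(a_1/\Delta_1)X_1+N_1/\Delta_1,$$
where $|a_1/\Delta_1|\le\max(1,|b_1|)$. This is nearly known if $|b_1|\le1$. If $|b_1|>1$, substitute $X_1=(U_1+\{b_1X_1\})/b_1$ to reach the same conclusion.

*The second term is at most $6.75\kappa$.* We have
$$Y_2=a_2X_2+U_1+c'(V_1-\hat V_1)+\{b_1X_1+c'\hat V_1\}+N_2 ,$$
so $Y_2$ is nearly known once $V_1-\hat V_1$ is given.

In the weak setting, $\Omega_t$ determines $V_1-\hat V_1$ modulo $\Lambda$, by (H1). This difference lies in $B-B$, so at most $4^\kappa$ values remain. Also $Q_2=\lfloor Y_2\rceil$.

In the strong setting, $\Omega_t$ determines $V_1-\hat V_1=V_1$ exactly, and $\lfloor Y_2\rceil$ leaves at most $4^\kappa$ values for $Q_2$.

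In either setting the extra cost is at most $2\kappa$. ∎

Write $\bar H=\liminf_{T\to\infty}H/T$, and define
$$\begin{aligned}
A_k&=\bar H(O_k),&P_k&=\bar H(O_k,U_1,U_2)-\beta_1-\beta_2,\\
C_k&=\bar H(O_k,U_k)-\beta_k,\qquad&D_k&=\bar H(O_k,U_j)-\beta_j .
\end{aligned}$$
Since $2(4+11.5)=31$, Lemmas 1 and 2 give
$$\mathcal C\ge\min(A_1+P_2,\ A_2+P_1,\ C_1+C_2,\ D_1+D_2)-31\kappa.\tag{4}$$

### 3.4 The collision estimate

At time $t$, each of $O_k,Q_k,U_k,\lfloor a_kX_k\rceil$ is a fixed function of the current inputs, noises and hash values. Let $F$ be a tuple of these functions. Say that $F$ has *rank $r$ in* some of its arguments if every value of $F$ has probability at most $q^{-r}$ whenever those arguments are independent and uniform on $B$ and the others are fixed arbitrarily. In an entropy, $F$ stands for its sequence of $T$ values.

**Lemma 3.**

(a) *If $F$ has rank $r$ in $(X_1,X_2)$, then $\bar H(F)\ge r$.*

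(b) *Let $V[t]=f_{k,t}(G)$ be one of the hash signals, and suppose $F$ involves no other signal computed with $f_{k,t}$. If $F$ has rank $r$ in $(X_1,X_2,V)$ and $(F,G)$ has rank $r$ in $(X_1,X_2)$, then $\bar H(F)\ge r$.*

*Proof.* (a) Given $\theta$, the noises and the past inputs, the hash values at time $t$ are fixed. Thus $F[t]$ has conditional entropy at least $r$. Apply the chain rule.

(b) Run the block twice, with the same $\theta$ and with independent inputs and noises. Primes mark the second run. Let $\tau$ be the first time at which $G\ne G'$, or $T$ if there is none. If $F=F'$ and $\tau=s$, all of the following $T-1$ events occur:

- for each $t<s$, the event that $(F,G)[t]=(F',G')[t]$;
- for each $t>s$, the event that $F[t]=F'[t]$ and $G[s]\ne G'[s]$.

Condition on the inputs, noises and hash coefficients used before time $t$ in both runs. We claim that the event at time $t$ has probability at most $q^{-r}$.

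For $t<s$, fix all the randomness at time $t$ except $X_1[t],X_2[t]$, and use the rank of $(F,G)$.

For $t>s$ we may assume $G[s]\ne G'[s]$. By (H2), $V[t]$ is uniform and independent of $V'[t]$. The fresh coefficients of $f_{k,t}$ enter $F[t]$ and $F'[t]$ only through these two values. So $(X_1,X_2,V)[t]$ is uniform on $B^3$ and independent of all other arguments of $F[t]$ and $F'[t]$. The rank of $F$ gives the claim.

Multiplying over $t$ and summing over $s$, we get $\Pr(F=F')\le Tq^{-(T-1)r}$. By Jensen's inequality,
$$H(F)=-\mathbb E\log p(F|\theta)\ge-\log\Pr(F=F')\ge(T-1)r-\log T.\qquad∎$$

Put $\gamma'=\log^+|c'|^2$. It equals $\min(\gamma,\beta_1,\beta_2)$ in the weak setting and $\gamma$ in the strong setting.

**Lemma 4.** *In both settings,*
$$A_k\ge\max(\alpha_k,\beta_j),\qquad C_k\ge\max(p_k,\beta_j),\qquad D_k\ge\alpha_k,\qquad P_k\ge p_k.\tag{5}$$
*In the weak setting,*
$$C_k\ge\alpha_k-\beta_k+\gamma'.\tag{6}$$
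*In the strong setting,*
$$A_k\ge\min(\gamma,\rho-p_j),\quad D_k\ge\min(\gamma,\beta_k-p_j),\quad C_k\ge\min(\gamma,\ p_k+\alpha_j-p_j-2\kappa).\tag{7}$$

*Proof.* Take $k=1$. A rank bound remains valid when components or random arguments are added. We use two more rules.

**(R1)** The function $\lfloor gx+w\rceil$ has rank $\log^+|g|^2$ in $x$, because its value confines $gx$ to a translate of $B$. Likewise, a pair of rounded affine forms in two variables with determinant $g$ has rank $\log^+|g|^2$.

**(R2)** If $F_1$ has rank $r$ in $x$ and does not involve $y$, and $F_2$ has rank $s$ in $y$, then $(F_1,F_2)$ has rank $r+s$ in $(x,y)$. This follows by conditioning on $x$.

By (R1), $O_1$ has ranks $\alpha_1,\beta_2,\gamma'$ in $X_1,X_2,V_2$ respectively. Also $U_k$ has rank $\beta_k$ in $X_k$ and, in the weak setting, rank $\gamma'$ in $\hat V_k$. In particular, $(O_1,U_1)$ has rank $\max(\alpha_1,\beta_1)=\beta_1+p_1$ in $X_1$.

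By (R2), the tuples $(O_1,U_1)$, $(O_1,U_2)$ and $(O_1,U_1,U_2)$ have ranks $\beta_1+\beta_2$, $\beta_2+\alpha_1$ and $\beta_2+\beta_1+p_1$ in $(X_1,X_2)$. Lemma 3(a) gives (5).

For (6) and (7), apply Lemma 3(b) to each row below, with $r$ the smaller of the two ranks. In the first row, recall that $\gamma'\le\beta_2$.

| Setting | $F$ | $V$ | $G$ | Rank of $F$ in $(X_1,X_2,V)$ | Rank of $(F,G)$ in $(X_1,X_2)$ |
|---|---|---|---|---|---|
| weak | $(O_1,U_1)$ | $\hat V_1$ | $\lfloor a_1X_1\rceil$ | $\alpha_1+\gamma'$ | $\alpha_1+\beta_2$ |
| strong | $O_1$ | $V_2$ | $Q_2$ | $\gamma$ | $\rho-p_2$ |
| strong | $(O_1,U_2)$ | $V_2$ | $Q_2$ | $\beta_2+\gamma$ | $\beta_2+\beta_1-p_2$ |
| strong | $(O_1,U_1)$ | $V_2$ | $Q_2$ | $\beta_1+\gamma$ | $\beta_1+p_1+\alpha_2-p_2-2\kappa$ |

The only hash values that $F$ involves are $V_2,\hat V_1$ in the first row and $V_2$ in the others, so Lemma 3(b) applies. The ranks of $F$ are immediate from (R1) and (R2). We check the last column row by row.

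1. Here $G$ has rank $\alpha_1$ in $X_1$, and $O_1$ has rank $\beta_2$ in $X_2$. Apply (R2).
2. The function $Q_2$ has rank $\beta_1-p_2$ in $X_1$ and rank $\alpha_2-p_2$ in $X_2$. The pair $(\lfloor Y_1\rceil,Q_2)$ has determinant $d/\Delta_2$. Together with the ranks of $O_1$, this covers every term of $\rho$.
3. Apply (R2) to $U_2$ in $X_2$ and $Q_2$ in $X_1$.
4. The values of $U_1$ and $Q_2$ confine $a_2X_2/\Delta_2$ to a translate of $B-B/\Delta_2$, which has measure at most $q^{2\kappa}$. This has probability at most $q^{2\kappa-(\alpha_2-p_2)}$. For each fixed $X_2$, the pair $(O_1,U_1)$ has rank $\beta_1+p_1$ in $X_1$. ∎

### 3.5 Proof of (2)

We show that each sum in (4) is at least $v$, using (5) throughout.

**The sums $A_k+P_j$.** If $A_k\ge\gamma$, the sum is at least $v_{k+1}$. Otherwise we are in the strong setting, and (7) shows that the sum is at least $\rho\ge v_5$.

**The sum $D_1+D_2$.** If both terms are at least $\gamma$, the sum is at least $v_4$. Otherwise we are in the strong setting, and by symmetry and (7) we may assume $\beta_1-p_2\le D_1<\gamma$. The sum is always at least $\alpha_1+\alpha_2$, so it is at least $v_5$ whenever it is at least $\beta_1+\beta_2$.

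- If $p_2>0$, the sum is at least $\beta_1-p_2+\alpha_2=\beta_1+\beta_2$.
- If $p_2=0$, then $\gamma>\beta_1$ and $D_1\ge\max(\alpha_1,\beta_1)=\beta_1+p_1$. By (7), either $D_2\ge\beta_2-p_1$ and the sum is at least $\beta_1+\beta_2$, or $D_2\ge\gamma$ and the sum is at least $v_3$.

**The sum $C_1+C_2$, weak setting.** If $\gamma'=\gamma$, then (5) and (6) show that the sum is at least $v_1$. Otherwise $\gamma'=\beta_k$ for some $k$. Then $C_k\ge\max(\alpha_k,\beta_j)\ge\gamma$ and $C_j\ge p_j$, so the sum is at least $v_{k+1}$.

**The sum $C_1+C_2$, strong setting.** By symmetry assume $\gamma>\alpha_1$. If $C_1\ge\gamma$, the sum is at least $v_2$. So by (7) we may assume $C_1\ge p_1+\alpha_2-p_2-2\kappa$.

- Suppose $\gamma\le\alpha_2$. The sum is at least $p_1+\alpha_2-2\kappa$ and at least $p_1+\beta_1$, hence at least $v_3-2\kappa$.
- Suppose $\gamma>\alpha_2$. By the same reasoning as for $C_1$, we may assume $C_2\ge p_2+\alpha_1-p_1-2\kappa$. The sum is then at least $\alpha_1+\alpha_2-4\kappa$ and at least $\beta_1+\beta_2$, hence at least $v_5-4\kappa$.

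This proves (2), and with it both lower bounds. ∎

*Remark.* The proof used only that the noise is i.i.d. with mean zero and the given variance. The bound $\min_i u_i-40$ therefore holds for all such noise, even under peak power constraints.

## 4. Converse

Return to the original scaling, and consider codes of length $T$ with rates $R_1,R_2$ and vanishing error probability. Write $\lesssim$ for an inequality up to the $o(T)$ term in Fano's inequality.

Let $h$ be differential entropy for the measure of Section 2. Let $\eta$ be the entropy of one noise sample, namely $\log\pi e$ or $0$. Because the noise is fresh at each time,
$$h(Y_k|M_1,M_2)\ge T\eta,\qquad h(Y_1,Y_2|M_1,M_2)\ge2T\eta .$$

Suppose $Z=\sum_{i\ge1}g_i\xi_i+N+g_0N'$, where the $\xi_i$ are transmitted sequences and $N,N'$ are distinct noise sequences. Then
$$\frac{h(Z)}T-\eta\le\begin{cases}\log\big(1+|g_0|^2+(\sum_{i\ge1}|g_i|)^2\big)&\text{(Gaussian)},\\ \max_{i\ge0}\log^+|g_i|^2&\text{(deterministic)}.\end{cases}\tag{8}$$
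The first line follows from Minkowski's inequality and the maximum-entropy bound, since current noises are independent of current inputs. The second follows by bounding the degree of $Z[t]$.

**Bound 1.** Run the code a second time with the same $M_1$, a fresh message $M_2'$ and fresh noises. The two runs are independent given $M_1$. Put $J_k=I(M_k;Y_j|M_j)$. Then
$$\begin{aligned}
TR_1\lesssim I(M_1;Y_1,Y_2'|M_2')&=J_1+h(Y_1|Y_2',M_2')-h(Y_1|M_1)\\
&\le J_1-J_2+h(Y_1|Y_2',M_2')-T\eta .
\end{aligned}$$
The remaining conditional entropy is at most $h(Y_1)$. If $b_1\neq0$, it is also at most the entropy of
$$Y_1-\frac{a_1}{b_1}(Y_2'-a_2X_2')=b_2X_2+cW_2-\frac{a_1c}{b_1}W_1'+N_1-\frac{a_1}{b_1}N_2' .$$
Apply (8) and add the symmetric bound on $TR_2$. The terms $J_1,J_2$ cancel, leaving $u_1$ or $v_1$ according to the model.

**Bounds 2 and 3.** We have
$$T(R_1+R_2)\lesssim I(M_1;Y_1)+I(M_2;Y_1,Y_2|M_1)\le h(Y_1)+h(Y_2|Y_1,M_1)-2T\eta .$$
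Given $M_1$, $Y_1$ and the past of $Y_2$, the current values of $X_1,W_1,W_2$ and $b_2X_2+N_1$ are known. So, up to known terms, $Y_2[t]$ equals $a_2X_2[t]+N_2[t]$. If $|b_2|\ge1$, it also equals $N_2[t]-(a_2/b_2)N_1[t]$ up to known terms. The chain rule and the estimates in (8) give $u_2$ or $v_2$. Bound 3 is symmetric.

**Bound 4.** Apply (8) to
$$TR_k\lesssim I(M_k;Y_k|M_j)\le h(a_kX_k+cW_j+N_k)-T\eta$$
and sum over $k$.

**Bound 5.** Let $\Gamma=\begin{pmatrix}a_1&b_2\\b_1&a_2\end{pmatrix}$, and write $X[t],N[t]$ for the column vectors of source inputs and noises. The past outputs determine $W_1[t]$ and $W_2[t]$, so
$$T(R_1+R_2)\lesssim h(Y_1,Y_2)-2T\eta\le\sum_t\big(h(\Gamma X[t]+N[t])-2\eta\big).$$

In the Gaussian model, independence of the sources and concavity of $\log\det$ bound this by $T\log\det(I+\Gamma\Gamma^*)\le Tu_5$.

In the deterministic model, let $g$ be an entry of $\Gamma$ of largest modulus. The coordinate in its row has entropy at most $\log|g|^2$. Use that row to eliminate the other entry in the column of $g$. The other coordinate becomes $\pm d/g$ times an input, plus noise in $B$. Each summand is therefore at most $\log|g|^2+\log^+|d/g|^2=\rho=v_5$.

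This completes the proof of the Theorem. ∎
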